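\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chain-making games in wedges:\\ dimension six and the threshold bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Walker-Blocker game on a poset, Walker tries to claim a chain from the
bottom up, and Blocker claims elements to stop him. Cranston, Kinnersley,
Milans, Puleo, and West proved that Walker can hit all levels of the
$d$-dimensional wedge when $d\ge14$. We prove this for $d\ge6$. It is false
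for $d\le3$, and dimensions $4$ and $5$ remain open. We also determine the
threshold bias asymptotically: Walker still hits all levels when Blocker makes
$d-O(\log d)$ moves per turn, where $\FL{d/24}$ was known. The error term
cannot be replaced by a constant, which disproves a conjecture of the same
authors.
\end{abstract}

\section{Introduction}
The {\it ordered chain game} on a poset has two players, Walker and Blocker.
Starting with Walker, they take turns playing elements that neither has played
before. Walker seeks a long chain whose elements he has played in increasing
order. In the {\it $b$-biased} game, Blocker may play up to $b$ elements per
turn. The case $b=1$ is the {\it unbiased} game.

The {\it wedge} $\W^d_k$ is the set of $d$-tuples of nonnegative integers with
sum less than $k$, ordered coordinatewise. The {\it level} of a tuple is its
sum. The {\it covers} of $x$ are the tuples $x+e_i$, where $e_1,\ldots,e_d$
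are the unit vectors. Walker {\it hits all levels} if he builds a chain of
size $k$. Let $\beta(d)$ be the largest $b\ge0$ such that, for every $k$,
Walker can hit all levels in the $b$-biased game on $\W^d_k$. Since Walker can
ignore coordinates, $\beta$ is nondecreasing.

Cranston, Kinnersley, Milans, Puleo, and West~\cite{CKMPW} related this game to
Conway's Angel-Devil game~\cite{Conway}. Using the winning strategies for
Angel found by Kloster~\cite{Kloster}, M\'ath\'e~\cite{Mathe}, and
W\"astlund~\cite{Wastlund}, they obtained $\beta(14)\ge1$ and
$\beta(d)\ge\FL{d/24}$. They conjectured that $\beta(d)\ge1$ for $d\ge3$ and
that $d-\beta(d)$ is bounded. We prove three main results.

\begin{theorem}\label{six}
If $d\ge6$, then for every $k$ Walker can hit all levels in the unbiased game
on $\W^d_k$. More generally, $\beta(d)\ge\FL{d/6}$.
\end{theorem}

\begin{theorem}\label{large}
For all $d$, we have $\beta(d)\ge d-42\left(\CL{\log_2d}+3\right)$.
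\end{theorem}

\begin{theorem}\label{gap}
If $g\ge2$ and $d\ge g^{2g^g}$, then $\beta(d)<d-g$.
\end{theorem}

Theorem~\ref{gap} disproves the second conjecture. Together,
Theorems~\ref{large} and~\ref{gap} give
\[
(1-o(1))\frac{\ln\ln d}{\ln\ln\ln d}\le d-\beta(d)\le O(\ln d),
\]
so $\beta(d)/d\to1$.

The first conjecture fails at $d=3$. This follows from earlier work of Clarke,
Finbow, Fitzpatrick, Messinger, and Nowakowski~\cite{Seepage}, who studied an
equivalent game under the name {\it Seepage}. They showed that one blocking
move per turn suffices on a sufficiently deep truncated product of three
directed paths. Hence the least dimension in which Walker always hits all
levels of the unbiased game is $4$, $5$, or $6$. We have not been able to
decide which, though we expect the answer to be $4$.

Section~\ref{sec:six} proves Theorem~\ref{six} by a strategy on the triangular
lattice. Section~\ref{sec:large} proves Theorem~\ref{large} by a different
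strategy that works on many scales at once. Section~\ref{sec:gap} treats
strategies for Blocker and proves Theorem~\ref{gap}. In
Section~\ref{sec:small} we discuss dimensions $3$ and $4$. None of the proofs
depends on the results cited above.

\section{Walker-Blocker in Six Dimensions}\label{sec:six}
As in~\cite{CKMPW}, we project the wedge to the plane. From
Kloster~\cite{Kloster} we take the idea of following a path that is pushed to
one side by obstacles, with the added length charged to those obstacles.
M\'ath\'e's wall-following argument~\cite{Mathe} has a similar count. Our gain
comes from keeping track of levels. One move by Blocker obstructs a point of
the plane at only one level, so he must pay again when Walker approaches that
point at another level. The main work is to show that Walker does not repeat a
level too often.

Fix $b\ge1$, and let $d=6b$. Let $T$ be the triangular lattice in the plane,
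with edges of length $1$, placed so that the integers on the horizontal axis
are vertices. Let $\phi$ be an additive map from $d$-tuples to vertices of $T$
that sends exactly $b$ of $e_1,\ldots,e_d$ to each of the six neighbors of $0$.
Thus if $u$ is a neighbor of $\phi(x)$, then exactly $b$ covers of $x$ have
image $u$.

Walker maintains a {\it route}, which is a two-way infinite directed path in
$T$ without repeated vertices, and a {\it marker} on one of its vertices.
Initially the route is $\ldots,-1,0,1,\ldots$ and the marker is at $0$.
Walker's first move is the minimal element, which we call the {\it lift} of
$0$. Each vertex later reached by the marker also receives a lift, which is a
move by Walker mapping to that vertex.

Let $p$ be the position of the marker. The next vertex $u$ on the route is the
{\it target}. Let $r$ be the third corner of the triangle of $T$ on the right
of the directed edge $pu$. One {\it step} of the strategy applies the first of
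the following rules whose condition holds.

\begin{enumerate}
\item {\it Cut.} If $r$ is on the route ahead of the marker, then delete the
vertices strictly between $p$ and $r$.
\item {\it Advance.} If some cover of the lift of $p$ has image $u$ and is
unplayed, then play it, make it the lift of $u$, and move the marker to $u$.
\item {\it Retreat.} If $r$ is on the route behind the marker, then delete the
vertices strictly between $r$ and $u$, and move the marker to $r$.
\item {\it Detour.} Otherwise, insert $r$ into the route between $p$ and $u$.
\end{enumerate}

On each turn, Walker performs steps until he advances. He stops when he has
played at level $k-1$. The only vertices behind the marker that have no lift
are the negative integers, so we must show that he never retreats to one of
them. In the analysis we follow the play up to and including the first such
retreat, if there is one.

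A step other than a cut is a {\it test} at $u$. The test {\it fails} if it is
a retreat or a detour. The route divides the plane into two open regions, its
left side and its right side. The {\it angle} at a vertex of the route is the
angle on the right side.

\begin{lemma}\label{geometry}
A vertex deleted from the route never returns to it. There are at most four
tests at any vertex $u$. After four failed tests at $u$, the angle at $u$
equals $\pi/3$ for as long as $u$ remains on the route.
\end{lemma}
\begin{proof}
Each cut, retreat, or detour replaces a subpath by a path that has the same ends
and whose interior lies in the right side. Hence the new left side contains the
old left side and the deleted vertices, and the right side only shrinks.
Inserted vertices come from the right side, which proves the first claim.

The angle at $u$ is a positive multiple of $\pi/3$, is at most $5\pi/3$, and
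never increases. A failed test at $u$ changes the predecessor of $u$ from $p$
to $r$, reducing the angle by $\pi/3$. If the angle at the target is $\pi/3$,
then $r$ is the vertex after $u$, and the step is a cut. Thus the tests at $u$
occur at distinct angles among $2\pi/3,\pi,4\pi/3,5\pi/3$, and the other claims
follow.
\end{proof}

In particular, the marker has never visited the target, so Walker has played no
element mapping to it. A failed test at $u$ therefore exhibits $b$ moves by
Blocker with image $u$.

The {\it height} at a given moment is the level of the lift of the marker. A
failed test is {\it new} if no earlier failed test had both the same target and
the same height. The moves exhibited by different new tests are distinct, since
they differ in image or in level. The {\it profit} of a sequence of steps is
its number of new failed tests minus its number of advances. We write $[P]$
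for $1$ if the statement $P$ holds and for $0$ otherwise.

\begin{lemma}\label{three}
If $1\le t\le3$, then the number of distinct values among $h_1,\ldots,h_t$ is at
least
\[
1+[h_t<h_1]+\sum_{i=1}^{t-1}[h_i<h_{i+1}].
\]
\end{lemma}
\begin{proof}
The brackets count the strict increases in the sequence read cyclically. With
at most three terms, there are none if it takes one value, exactly one if it
takes two values, and at most two if it takes three values.
\end{proof}

The {\it attempt} on $u$ is the sequence of steps that begins when $u$ first
becomes the target. It ends with the advance to $u$ or with a cut that deletes
$u$. It contains all tests at $u$.

Attempts are nested. A retreat leaves $u$ as the target. A detour starts an
attempt on the inserted vertex, and when that attempt ends, either $u$ is the
target again or $u$ has just been deleted. Thus the attempt on $u$ consists of
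at most four {\it rounds}, possibly followed by one cut. Each round consists
of a test at $u$ together with, in the case of a detour, the attempt on the
inserted vertex. A cut changes neither the height nor the profit.

\begin{lemma}\label{attempt}
An attempt that begins at height $h$ and ends at height $h'$ has profit at least
$-[h<h']$.
\end{lemma}
\begin{proof}
We use induction on the number of steps. Suppose that the attempt has $t$
rounds. Let $h_i$ be the height at the start of round $i$, and let
$h_{t+1}=h'$. If we give no credit for its opening test being new, round $i$
still has profit at least $-[h_i<h_{i+1}]$. Indeed, an advance costs $1$ and
raises the height, a retreat costs nothing, and for a detour we apply the
induction hypothesis. This proves the claim for $t\le1$.

If $2\le t\le4$, then the first $t-1$ tests fail. The number of these that are
new is the number of distinct values among $h_1,\ldots,h_{t-1}$. By
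Lemma~\ref{three}, the profit is at least
\[
1+[h_{t-1}<h_1]-[h_{t-1}<h_t]-[h_t<h_{t+1}].
\]
This is at least $-1$, and it is negative only if
$h_1\le h_{t-1}<h_t<h_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Suppose that the marker retreats to a negative integer $r$. Let the unfinished
attempts be those on $u_0,\ldots,u_s$, in the order in which they began. Here
$u_0$ is a positive integer $j$ from the original route, and $u_{i+1}$ was
inserted in the last round of the attempt on $u_i$. After the retreat, the
route contains the path
\[
r,\ u_s,\ \ldots,\ u_0,\ j+1.
\]
The steps before the attempt on $j$ form finished attempts on smaller positive
integers. By Lemma~\ref{attempt}, their total profit is at least $-(j-1)$.

Divide the remaining profit among $u_0,\ldots,u_s$ by assigning to $u_i$ the
opening test of its last round and all of its earlier rounds. Suppose that
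there have been $t$ tests at $u_i$, at heights $h_1,\ldots,h_t$. All have
failed, and $1\le t\le4$. As in Lemma~\ref{attempt}, the share of $u_i$ is at
least
\[
\bigl|\{h_1,\ldots,h_t\}\bigr|-\sum_{l=1}^{t-1}[h_l<h_{l+1}].
\]
By Lemma~\ref{three}, this is at least $1$ if $t\le3$. Applying that lemma to
$h_1,h_2,h_3$ shows that it is at least $0$ if $t=4$.

Call $u_i$ {\it sharp} if $t=4$. By Lemma~\ref{geometry}, a sharp vertex has
angle $\pi/3$, so its two neighbors on the route are adjacent. No two sharp
vertices are consecutive, since the route would then visit twice the third
corner of the triangle to their right. Hence omitting the sharp vertices leaves
a path in $T$ from $r$ to $j+1$. Its ends are at distance at least $j+2$, so at
least $j+1$ of $u_0,\ldots,u_s$ are not sharp.

The total profit is therefore at least $(j+1)-(j-1)=2$. If Walker has made $n$
moves, then he has advanced $n-1$ times, so there have been at least $n+1$ new
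failed tests. These exhibit $b(n+1)$ moves by Blocker, who has made at most
$bn$. This contradiction shows that the marker always has a lift.

Each turn ends after finitely many steps. Indeed, until Walker advances, the
marker stays among finitely many vertices, so only finitely many targets occur.
Each of them is tested at most four times and deleted at most once. Thus Walker
keeps moving until he reaches level $k-1$, which must happen because $\W^d_k$ is
finite. Each of his moves after the first covers one of his earlier moves.
Tracing back from the last move gives a chain of size $k$ played in increasing
order.
\end{proof}

\section{Walker-Blocker with Large Bias}\label{sec:large}
When $b$ is close to $d$, Blocker can forbid most coordinates on every turn, so
Walker cannot follow a prescribed direction. He can still refuse to use a few
coordinates. A refusal protects him from every element that is larger than his
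position in such a coordinate. We combine this observation with a hierarchy of
scales. Kutz~\cite{Kutz} and Bollob\'as and Leader~\cite{BL} used hierarchies
of scales for the three-dimensional Angel.

Let $m=\CL{\log_2d}+3$, so that $2^m\ge8d$, and suppose that $1\le b\le d-42m$.
Walker will play a single chain $x_0,x_1,\ldots$, with $x_t$ at level $t$.
{\it Move $t$} is the move to $x_t$, and {\it time $t$} is the period between
Blocker's reply to $x_t$ and move $t+1$. Walker will {\it dismiss} some of
Blocker's elements. An element played by Blocker is {\it live} while it is
above Walker's latest move and has not been dismissed.

A {\it block} is a set of integers of the form $(aL,(a+1)L]$, where $a\ge0$ is
an integer and $L\in\{2m,4m,8m,\ldots\}$. Any two blocks are nested or
disjoint. We use blocks both as sets of levels and as sets of moves.

For $a\ge1$, Walker {\it inspects} the block $J=(aL,(a+1)L]$ at time
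$t=(a-1)L$. Blocks due at the same time are inspected in any order. He looks
for a coordinate $i$ such that at least $dL$ live elements $v$ with level in $J$
satisfy
\begin{equation}\label{need}
(v-x_t)_i\ge\frac{L}{2d}.
\end{equation}
If there is one, then he performs a {\it sweep} for $J$. He dismisses these
elements and issues two {\it bans} on coordinate $i$, one on the block $(t,t+L]$
and one on $J$. He repeats this until there is no such coordinate.

The next three lemmas apply at any point of the play, to the events and bans up
to that point.

\begin{lemma}\label{few}
For each block $J=(aL,(a+1)L]$, at most $3dL$ elements with level in $J$ are
ever live at or after time $aL-L/2$.
\end{lemma}
\begin{proof}
Only elements played in reply to $x_s$ with $s<(a+1)L$ can count, which settles
the case $a=0$. For $a\ge1$, let $t=(a-1)L$. Fewer than $2dL$ of the elements
in question are played after time $t$. Some coordinate $i$ increases by at
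least $L/(2d)$ between $x_t$ and $x_{t+L/2}$. Each of the other elements is
live at the end of the inspection of $J$ and is above $x_{t+L/2}$, so it
satisfies~\eqref{need} for this $i$. There are fewer than $dL$ such elements,
since the inspection ended.
\end{proof}

The {\it length} of a ban is the size of its block.

\begin{lemma}\label{packing}
For each block $Q$, the bans on blocks contained in $Q$ have total length at
most $18|Q|$.
\end{lemma}
\begin{proof}
Let $\sigma(Q)$ be the sum of $|J|$ over all sweeps for blocks $J\subseteq Q$.
Let $(aL,(a+1)L]$ be the block containing $Q$ with $L=2|Q|$. These sweeps occur
at or after time $aL-L/2$, and together they dismiss at least $d\sigma(Q)$ live
elements with level in $Q$. Lemma~\ref{few} yields $\sigma(Q)\le6|Q|$.

Let $Q^+$ be the block of size $|Q|$ that follows $Q$. A sweep for $J$ issues
at most two bans within $Q$ if $J\subseteq Q$, at most one if $J\subseteq Q^+$,
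and none otherwise. Hence the total length is at most
$2\sigma(Q)+\sigma(Q^+)\le18|Q|$.
\end{proof}

Every ban whose block contains $s$ is issued before move $s$. List these bans
by decreasing length, breaking ties by order of issue. The last $36m$ bans in
the list (or all of them, if there are fewer) are {\it honored} at move $s$.
The proof of the next lemma is the stopping-time argument of John and
Nirenberg~\cite{JN}.

\begin{lemma}\label{honor}
A ban on a block $Q$ is honored at all but at most $2^{-m}|Q|$ of the moves in
$Q$.
\end{lemma}
\begin{proof}
For a ban $H$ on $Q$ and $s\in Q$, let $n_H(s)$ be the number of bans in the
list for $s$ from $H$ onward, including $H$. By Lemma~\ref{packing},
$\sum_{s\in Q}n_H(s)\le18|Q|$. We show by induction on $j$ that $n_H(s)>36j$
for at most $2^{-j}|Q|$ values of $s$. The case $j=0$ is trivial, and the case
$j=m$ is the lemma.

Consider the bans $H'$ that occupy position $37$, counting from $H$, in the list
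for some $s\in Q$. The bans preceding $H'$ in that list are on blocks
containing the block $Q'$ of $H'$. Hence $H'$ has this position for all
$s\in Q'$. The blocks $Q'$ are therefore disjoint, and their total size is at
most $18|Q|/37<|Q|/2$. We have $n_H=36+n_{H'}$ on $Q'$, and $n_H\le36$ outside
these blocks. Applying the induction hypothesis to each $H'$ completes the
proof.
\end{proof}

The bans protect Walker from the dismissed elements. He avoids the live ones by
means of a potential function.

\begin{proof}[Proof of Theorem~\ref{large}]
At time $t$, after the inspections, call coordinate $i$ {\it available} if
$x_t+e_i$ is not live and no ban on $i$ is honored at move $t+1$. For a tuple
$y$, let
\[
\Phi(y)=\sum_{j=1}^{m-1}4^{1-j}N_j(y),
\]
where $N_j(y)$ is the number of live elements that are above $y$ and exactly $j$
levels higher. Walker selects $x_{t+1}=x_t+e_i$, where $i$ is an available
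coordinate minimizing $\Phi(x_t+e_i)$. Let $\Phi_{t+1}$ be this minimum, and
let $\Phi_0=0$.

We show by induction that a coordinate is always available and that
$\Phi_t\le2$. Suppose that Blocker's reply to $x_t$ contains $c$ elements that
are not covers of $x_t$. Since $\Phi_t\le2$, at most $b-c+2$ covers of $x_t$
are live. Hence the number of available coordinates is at least
\[
d-(b-c+2)-36m\ge c+5m.
\]

A live element $j$ levels above $x_t$ is above at most $j$ covers of $x_t$. Its
contribution to $\sum_i\Phi(x_t+e_i)$ is thus at most $j4^{2-j}$ if
$2\le j\le m$, and it is $0$ otherwise. The elements of Blocker's latest reply
contribute at most $2c$. Older elements with $j<m$ were counted in $\Phi_t$, so
they contribute at most $4m\Phi_t\le8m$. Lemma~\ref{few} with $L=2m$ shows that
at most $6dm$ live elements have $j=m$. These contribute at most
\[
6dm\cdot m4^{2-m}\le\frac{3m^2}{2d}\le2m.
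\]
The total is at most $2(c+5m)$, so $\Phi_{t+1}\le2$.

It remains to check that the selected element $x_{t+1}$ is unplayed. It is not
live, so suppose that it was dismissed in a sweep with coordinate $i$ for a
block of size $L$. By~\eqref{need}, at least $L/(2d)$ of the moves since that
sweep, including the selected one, increase coordinate $i$. Each of these moves
lies in the block of one of the two bans issued by the sweep, and that ban is
not honored there. By Lemma~\ref{honor}, there are at most
$2L\cdot2^{-m}\le L/(4d)$ such moves. This contradiction shows that Walker can
always play $x_{t+1}$, and so he hits all levels.
\end{proof}

\section{Traps and Biased Games}\label{sec:gap}
Strategies for Blocker are easiest to describe against an opponent who follows a
single chain.

\begin{definition}
A {\it path} is a sequence $x_0,\ldots,x_t$ of $d$-tuples, starting at $0$, in
which each later term covers its predecessor. A {\it trap} of length $n$ and
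bias $b$ assigns to each path $x_0,\ldots,x_t$ with $t<n$ a set of at most $b$
tuples, said to be {\it burned} at time $t$. We require that every path
$x_0,\ldots,x_n$ has a term $x_s$ that was burned before time $s$.
\end{definition}

The following transfer uses the method of~\cite[Theorem~4.1]{CKMPW}.

\begin{lemma}\label{trap}
If there is a trap of length $n$ and bias $b$ in dimension $d$, then in the
$b$-biased game on $\W^d_k$ Blocker can hold Walker to $k-\FL{k/(n+1)}$ levels.
In particular, $\beta(d)<b$.
\end{lemma}
\begin{proof}
Group the levels into bands of $n+1$ consecutive levels. Blocker assigns
{\it histories} to some of Walker's moves. A move at the bottom level of a band
is its own history. If any other move $y$ covers an earlier move that has a
history, then Blocker appends $y$ to one such history. When the resulting
history has at most $n$ terms, he translates the trap to start at its first
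term. He then plays those newly burned tuples that are unplayed elements of
$\W^d_k$.

Every element burned along a history has been played, by one of the players,
before any later term of that history is played. Hence no history has $n+1$
terms. On the other hand, if a chain played in order met every level of a
complete band, then all its elements in that band would have histories. Thus
every such chain misses a level in each complete band.
\end{proof}

Our trap confines the path to binary tuples, as does the five-dimensional
strategy in~\cite{CKMPW}. The additional idea is to dictate the order in which
groups of coordinates are used.

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $n_g=g^2$, and let $n_{i-1}=n_i^g$ for $1\le i\le g$, so that
$n_0=g^{2g^g}\le d$. Partition the coordinates into sets $A_1,\ldots,A_g$, with
$|A_i|=n_{i-1}-n_i$ for $i\ge2$. Since $n_i\ge g^2\ge4$, for $1\le i\le g$ we
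have
\[
|A_i|\ge n_i^g-n_i\ge n_i^{g-1}+g.
\]

We describe a trap with bias $d-g$, assuming throughout that the path has so far
avoided the burned tuples. Its current term $x$ will be binary. Let $Z$ be the
set of zero coordinates of $x$. If $F\subseteq Z$ and $|F|\ge g$, then we can
{\it confine} the next move to $F$ by burning $x+e_j$ for all $j\notin F$. This
leaves $|F|-g$ spare burns.

There are $g$ phases. In phase $i$, we confine each move to $Z\cap A_i$ until
this set has only $g-1$ elements. At the start of the phase, there are at least
$n_i^{g-1}$ spare burns, and
\[
|Z\setminus A_i|=(i-1)(g-1)+n_i-n_g\le n_i.
\]
We use the spare burns on all binary tuples whose zero set is a $(g-1)$-subset
of $Z\setminus A_i$.

After phase $g$, we confine each move to $Z$ as long as $|Z|\ge g$. The path
then arrives at a binary tuple with $g-1$ zeros. Its zero set is disjoint from
some $A_i$. Since $Z$ only shrinks, this tuple was burned at the start of phase
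$i$. We have constructed a trap of length $d-g+1$, and Lemma~\ref{trap}
applies.
\end{proof}

\section{Walker-Blocker in Three and Four Dimensions}\label{sec:small}
As noted in the introduction, Blocker's win in three dimensions is due to Clarke
et al.~\cite{Seepage}. We include a short proof for completeness, without
optimizing the length of the trap.

\begin{prop}\label{dim3}
In dimension $3$ there is a trap of length $19$ and bias $1$ that burns only
tuples at level $19$. Hence $\beta(3)=0$.
\end{prop}
\begin{proof}
We write triples as words. For $x$ at level $t\le18$, write $19-t=3q+s$ with
$s\in\{1,2,3\}$. A {\it net} for $x$ is a set $x+(q,q,q)+S$, where
\[
S=\begin{cases}
\{100,010,001\}&\text{if }s=1,\\
\{110,101,011\}&\text{if }s=2,\\
\{111\}\cup\{2e_i+e_{f(i)}\colon\,1\le i\le3\}&\text{if }s=3,
\end{cases}
\]
and $f$ is any map from $\{1,2,3\}$ to itself without fixed points.

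If $t<18$, then each cover of $x$ has a net with at most one point outside a
given net for $x$. By symmetry it suffices to consider $x+e_1$. If $s=2$, then
$S-e_1$ contains $010$ and $001$. If $s=3$, then it contains $011$ and
$e_1+e_{f(1)}$. If $s=1$, then $111+S-e_1=\{111,021,012\}$.

Choose nets along the path in this way. At each time, burn the added point if
there is one and it is unburned. Otherwise burn any unburned point of the net.
Suppose that some point $u$ of the last net is never burned. Then $u$ was never
an added point, so it lies in all $19$ nets. Hence $19$ different points are
burned, each sharing a net with $u$. Each differs from $u$ by a nonzero integer
vector with sum $0$ and entries between $-2$ and $2$, but there are only $18$
such vectors. Thus the last net is entirely burned, and it consists of the
covers of $x_{18}$.
\end{proof}

No strategy that uses a single level succeeds in four dimensions.

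\begin{prop}\label{dim4}
In the unbiased game on $\W^4_k$, if Blocker is restricted to playing at one
level $n$, then Walker can hit all levels.
\end{prop}
\begin{proof}
Suppose that Walker's latest move $x$ is at level $n-h$. Let $B$ be the set of
Blocker's elements $v$ with $v\succeq x$, and let
$S_j=\sum_{v\in B}(v-x)_j+|B|$. Note that $S_1+\cdots+S_4=(h+4)|B|$. Walker
maintains $\min_jS_j<\binom{h+2}2$ just after each of his moves, which holds
initially.

After Blocker's reply, $\min_jS_j<\binom{h+2}2+h+1=(h+1)(h+4)/2$. Walker moves
to $x+e_j$ for a coordinate $j$ attaining the minimum. This reduces $S_j$ by
$|B|$, which is at least $4S_j/(h+4)$. The new value is less than $h(h+1)/2$,
as required. At level $n$ the invariant says that $B$ is empty, so the element
Walker selects there is unplayed. Nothing obstructs him afterward.
\end{proof}

We have not been able to extend Proposition~\ref{dim4} to a Blocker who uses many
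levels. The following statement would complete the solution of the unbiased
game.

\begin{conj}
For every $k$, Walker can hit all levels in the unbiased game on $\W^4_k$.
\end{conj}

\end{document}
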